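\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{\bf Stability of periodic waves in the generalized reduced\\
Ostrovsky equation by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geyer and Pelinovsky proved that the smooth periodic travelling waves of the generalized
reduced Ostrovsky equation are spectrally stable to co-periodic perturbations, for every
power of the nonlinearity. We give a short, self-contained proof of their full theorem.
Under the momentum constraint, the Hessian of the energy is bounded below by an explicit
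sum of squares. This inequality yields the kernel of the Hessian, the upper bound on its
negative index, and spectral stability. No continuation in a parameter, slope condition,
or Hamilton--Krein theorem is needed.
\end{abstract}

\noindent\textit{Key words:} reduced Ostrovsky equation; periodic waves; spectral stability;
period function; second variation

\noindent\textit{2020 Mathematics Subject Classification:} 35B35, 35C07, 34C25

\section{Introduction}
\label{sec-intro}

This paper concerns real solutions of the generalized reduced Ostrovsky equation
\begin{equation}
\label{redOst}
(u_t + u^p u_x)_x = u, \qquad p \in \N = \{1,2,\dots\}.
\end{equation}
For $p=1$ and $p=2$ it models long waves in a rotating fluid \cite{Ostrov,Grimshaw}.
A periodic wave $u(x,t) = U(z)$, $z = x-ct$, of speed $c>0$ has a profile that solves
\begin{equation}
\label{ode}
\left[ (c-U^p) U' \right]' + U = 0, \qquad U(z+2T) = U(z).
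\end{equation}
Throughout, primes on functions of $z$ denote derivatives, and $2T$ is the minimal period
of $U$. Equation \eqref{ode} has the first integral
\begin{equation}
\label{invariant}
E = \frac12 (c-U^p)^2 (U')^2 + \frac{c}{2} U^2 - \frac{1}{p+2} U^{p+2}.
\end{equation}

Let $\dot L^2_{\rm per}$ and $\dot H^1_{\rm per}$ be the zero-mean subspaces of
$L^2_{\rm per}(-T,T)$ and $H^1_{\rm per}(-T,T)$. We write $\langle\cdot,\cdot\rangle$ for
the $L^2$ inner product, $P_0$ for the orthogonal projection onto $\dot L^2_{\rm per}$, and
$\partial_z^{-1}$ for the antiderivative with zero mean. Linearization of \eqref{redOst}
at the wave gives $v_t = \partial_z L v$, where
\begin{equation}
\label{operator-L}
L = P_0 \left( \partial_z^{-2} + c - U^p \right) P_0 : \; \dot L^2_{\rm per} \to \dot L^2_{\rm per}
\end{equation}
is bounded and self-adjoint. It is the Hessian of the conserved energy plus $c$ times the
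conserved momentum $\frac12 \|u\|^2_{L^2}$. Fixing the momentum imposes the linear
constraint $\langle v,U \rangle = 0$.

\begin{definition}
\label{def-stability}
The wave $U$ is \emph{spectrally stable to co-periodic perturbations} if
$\lambda v = \partial_z L v$ with $0 \neq v \in \dot H^1_{\rm per}$ implies $\lambda \in i\R$.
\end{definition}

In the integrable cases $p=1,2$, Hakkaev, Stanislavova and Stefanov \cite{HSS} proved
spectral stability by a change of coordinates and computations with elliptic functions.
In the same cases, Johnson and Pelinovsky \cite{JP} used higher conserved quantities to
prove orbital stability of small waves to subharmonic perturbations. Geyer and Pelinovsky
\cite{GP17} proved co-periodic spectral stability for all $p$ and all smooth waves.
Later work has treated the limiting peaked waves, which are unstable for $p=1,2$
\cite{GP19,GP20}, and modulations of the smooth waves \cite{JOP}. We know of no proof for
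general $p$ other than that of \cite{GP17}.\footnote{The monograph \cite{GPbook} treats the
general stability theory of Hamiltonian waves. We have not been able to compare our proof
with its text.}

Our purpose is to give a simpler proof of the theorem of \cite{GP17}. The main idea is to
write an arbitrary smooth perturbation with zero mean as
\begin{equation}
\label{idea}
v = (U\eta)' - \beta U,
\end{equation}
where $\eta$ is a periodic function and $\beta$ is a constant. The first term is an
infinitesimal displacement of the density $U\,dz$, and the second is a change of amplitude.
In these variables, positivity of $L$ under the momentum constraint follows by completing
one square.

The paper is arranged in three steps. In Section \ref{sec-period} we construct the waves by
means of an angle variable and read off the properties of the period. In Section
\ref{sec-square} we prove the constrained positivity of $L$. In Section \ref{sec-stability}
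we deduce the spectral statements. Together these steps establish the following result,
which is Theorem 1 of \cite{GP17}.

\begin{theorem}
\label{theorem-main}
Let $c>0$ and $p \in \N$, and put $E_c = \frac{p}{2(p+2)} c^{(p+2)/p}$.
\begin{itemize}
\item[(a)] Equation \eqref{ode} has a smooth family of solutions
$U \in \dot L^2_{\rm per} \cap H^\infty_{\rm per}$, parameterized by the value
$E \in (0,E_c)$ of \eqref{invariant}. The map $E \mapsto 2T$ is smooth and strictly
decreasing. There is a constant $T_1 \in (0,\pi)$, depending only on $p$, such that
$$
\lim_{E \to 0} T = \pi c^{1/2}, \qquad \lim_{E \to E_c} T = T_1 c^{1/2}.
$$
\item[(b)] For every wave of this family, $L$ has exactly one negative eigenvalue, which is
simple, and ${\rm Ker}(L) = {\rm span}\{U'\}$. The remaining spectrum has a positive
lower bound.
\item[(c)] For every wave of this family, all eigenvalues of $\lambda v = \partial_z L v$,
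$v \in \dot H^1_{\rm per}$, lie on $i\R$.
\end{itemize}
Up to translation, the family contains every nonzero smooth periodic solution of
\eqref{ode}. Hence all these waves are stable in the sense of Definition \ref{def-stability}.
\end{theorem}

Let us compare the two proofs. From \cite{GP17} we keep the strategy of proving that $L$ is
nonnegative under the momentum constraint, and the choice of $U$ as a negative direction
of $L$. No result of that paper is used.

First, constrained positivity is the end of a long chain in \cite{GP17}. Monotonicity of the
period shows that the kernel of $L$ is simple. A Birman--Schwinger analysis and a
continuation from zero amplitude give the negative index. A second continuation, in $c$ at
fixed period, gives the slope condition $\frac{d}{dc}\|U\|^2_{L^2} > 0$. A criterion for
constrained operators then combines these facts. We prove constrained positivity directly,
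for a single wave and without reference to the period function. The kernel and the index
follow by counting dimensions.

Second, the derivative of the period is found in \cite{GP17} by desingularizing integrals
over level curves, and odd powers $p$ need a separate argument. We use the classical
substitution that turns the level curves into circles (see, e.g., \cite{Schaaf,Chicone}).
The period becomes the integral of a smooth function over a fixed interval, and one pointwise
comparison settles the signs for all $p$.

Finally, part (c) is obtained in \cite{GP17} from the Hamilton--Krein theorem of \cite{HK}.
For a nonnegative constrained Hessian, a standard energy argument of a few lines suffices,
and we include it. Beyond basic facts on differential equations and self-adjoint operators,
our only tool is Weyl's theorem on compact perturbations. The new ingredients are the
decomposition \eqref{idea} and the resulting identity \eqref{squares}. They build on
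Jacobi's classical factorization of the second variation \cite[Chapter 5]{GF}, which
corresponds to the case $\beta=0$.

As in \cite{GP17}, the result is spectral and co-periodic. We make no claim about nonlinear
stability or about perturbations of longer period.

\section{The waves and their energy-to-period map}
\label{sec-period}

The substitution $U(z) = c^{1/p} \tilde U(c^{-1/2} z)$ reduces \eqref{ode} to the case $c=1$.
The quantities $T$, $E$, $L$ and $\lambda$ are $c^{1/2}$, $c^{(p+2)/p}$, $c$ and $c^{1/2}$
times their normalized counterparts. We therefore assume from now on that $c=1$, and we set
$$
\kappa = \frac{p}{p+2}, \qquad \rho = \frac{p}{p+1},
$$
so that $E_c = \kappa/2$. For $|u| \leq 1$, define
$$
a(u) = 1-u^p, \qquad m(u) = \left( 1 - \frac{2u^p}{p+2} \right)^{1/2} \geq \sqrt{\kappa},
\qquad s(u) = u \, m(u).
$$
With $V := a(U) U'$, equation \eqref{ode} and its first integral take the form
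\begin{equation}
\label{circle}
V' = -U, \qquad 2E = V^2 + s(U)^2.
\end{equation}
Differentiation gives
\begin{equation}
\label{derivatives}
\frac{dm}{du} = -\frac{\kappa u^{p-1}}{m}, \qquad \frac{ds}{du} = \frac{a}{m}.
\end{equation}
Thus $ds/du>0$ on $(-1,1)$, while $s(0)=0$, $s(1) = \sqrt\kappa$ and $s(-1) \leq -\sqrt\kappa$.
It follows that $s$ has a smooth increasing inverse
$g : (-\sqrt\kappa,\sqrt\kappa) \to (-1,1)$ with $g(0)=0$.

\begin{lemma}
\label{lem-waves}
For $E \in (0,\kappa/2)$, put $r = \sqrt{2E}$ and define
\begin{equation}
\label{wave}
U(z) = g(r\cos\theta(z)), \quad \mbox{where} \quad
\theta' = \frac{1}{m(g(r\cos\theta))}, \quad \theta(0)=0.
\end{equation}
Then $U$ is smooth in $(z,E)$, has zero mean, and solves \eqref{ode} with first integral $E$
and half-period
\begin{equation}
\label{period}
T(E) = \int_0^\pi m(g(r\cos\theta)) \, d\theta.
\end{equation}
Moreover, $a(U)>0$, and $U$ has exactly two zeros per period, at which $U' = V = \pm r$ with
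opposite signs. Every nonzero smooth periodic solution of \eqref{ode} is a translate of one
of the waves \eqref{wave}.
\end{lemma}

\begin{proof}
The right-hand side of the equation for $\theta$ is smooth in $(\theta,E)$, and it is
positive, even and $2\pi$-periodic in $\theta$. Hence $\theta$ is smooth in $(z,E)$,
increases in $z$, and satisfies $\theta(z+2T) = \theta(z)+2\pi$ with $T$ as in
\eqref{period}. The period $2T$ of $U$ is minimal, because $U$ attains its maximum only
when $\theta \in 2\pi\Z$. Differentiating $s(U) = r\cos\theta$ twice and using
\eqref{derivatives}, we obtain in turn
$$
V = -r\sin\theta, \qquad V' = -\frac{r\cos\theta}{m(U)} = -U.
$$
This proves \eqref{circle} and shows that $U$ has zero mean. We have $a(U)>0$ since $|U|<1$.
The zeros of $U$ are those of $\cos\theta$, and there $U' = V = -r\sin\theta$.

Conversely, let $U \neq 0$ be a smooth periodic solution. Integration of \eqref{ode} shows
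that its mean is zero, so $\min U < 0 < \max U$. At an extremum we have $(1-U^p) U'' = -U$,
and the sign of $U''$ forces $U^p<1$ at both the maximum and the minimum. Hence $U^p<1$
everywhere, and $\max U = g(r)$ for some $r \in (0,\sqrt\kappa)$. Equation \eqref{ode} is
regular where $U^p<1$. By uniqueness for the initial data $U = g(r)$, $U'=0$, the solution
is a translate of \eqref{wave}.
\end{proof}

The next result completes the proof of Theorem \ref{theorem-main}(a). It also supplies the
sign that produces the negative eigenvalue of $L$.

\begin{proposition}
\label{prop-period}
The function $T$ is smooth on $(0,\kappa/2)$, and
\begin{equation}
\label{signs}
\frac{dT}{dE} < 0, \qquad \int_{-T}^T U^{p+2} \, dz > 0.
\end{equation}
It tends to $\pi$ as $E \to 0$, and to a limit $T_1 \in [\pi\sqrt\kappa,\pi)$ as
$E \to \kappa/2$.
\end{proposition}

\begin{proof}
Let $0<|u|<1$. The positive numbers $a(u)$ and $m(u)$ are both less than $1$ if $u^p>0$,
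and both greater than $1$ if $u^p<0$. In either case,
$u^p (1 - a m^{p-1}) > 0$ and $u^p (1-m^{p+1}) > 0$. Multiplying these inequalities by $m/a$
and $u^2 m$, respectively, we get
\begin{equation}
\label{pointwise}
\frac{u^p m}{a} > s^p, \qquad u^{p+2} m > s^{p+2}.
\end{equation}
Now put $u = g(r\cos\theta)$, so that $s = r\cos\theta$. The integrand in \eqref{period} is
smooth in $(r,\theta)$, hence $T$ is smooth. By \eqref{derivatives}, we have
$r \partial_r u = s m/a = u m^2/a$. Since $\int_0^\pi \cos^k\theta \, d\theta \geq 0$ for
every $k \in \N$, the first inequality in \eqref{pointwise} yields
$$
r \frac{dT}{dr} = -\kappa \int_0^\pi \frac{u^p m}{a} \, d\theta
< -\kappa r^p \int_0^\pi \cos^p\theta \, d\theta \leq 0.
$$
Since $dz = m\,d\theta$, the second one yields
$$
\int_{-T}^T U^{p+2} \, dz = 2\int_0^\pi u^{p+2} m \, d\theta
> 2 r^{p+2} \int_0^\pi \cos^{p+2}\theta \, d\theta \geq 0.
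$$
This proves \eqref{signs}. As $r \to 0$, the integrand in \eqref{period} tends uniformly to
$m(0)=1$, so $T \to \pi$. Finally, $T$ is strictly decreasing and is bounded below by
$\pi\sqrt\kappa$, which gives the limit $T_1$.
\end{proof}

\section{Positivity of the operator $L$ under the momentum constraint}
\label{sec-square}

Fix a wave from Lemma \ref{lem-waves}. From here on, $a$ stands for the positive function
$1-U(z)^p$, all functions are $2T$-periodic, and all integrals are taken in $z$ over one
period. For smooth real $\phi$ and $\psi$, let
$$
B(\phi,\psi) = \int \left( a \phi' \psi' - \phi\psi \right).
$$
Since $\partial_z^{-1} \phi' = P_0 \phi$, we have
\begin{equation}
\label{L-and-B}
\langle L\phi',\phi' \rangle = \int \left( a (\phi')^2 - (P_0\phi)^2 \right) \geq B(\phi,\phi),
\end{equation}
with equality when $\phi$ has zero mean. We shall need three values of the form $B$.

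\begin{lemma}
\label{lem-B}
For every smooth real function $\eta$,
$$
B(U\eta,U\eta) = \int a U^2 (\eta')^2, \qquad
B(V,U\eta) = \kappa \int U^{p+2} \eta', \qquad
B(V,V) = -\rho \int U^{p+2}.
$$
\end{lemma}

\begin{proof}
Recall that $V = aU'$ and $V'=-U$. The first formula follows by integrating Jacobi's identity
$$
a \left[ (U\eta)' \right]^2 - U^2\eta^2 = a U^2 (\eta')^2 + (U V \eta^2)'.
$$
Next, $-(aV')' - V = (aU)' - aU' = -pU^pU'$, and so $B(V,\psi) = -p\int U^p U' \psi$ for
every $\psi$. Taking $\psi = U\eta$ and $\psi = V$, we find
$$
B(V,U\eta) = -\kappa \int (U^{p+2})' \eta, \qquad B(V,V) = -\rho \int (U^{p+1})' V.
$$
An integration by parts gives the other two formulas.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}
\label{prop-positive}
Let $v$ be a smooth complex-valued function with zero mean such that
$\langle v,U \rangle = 0$. Then $\langle Lv,v \rangle \geq 0$, and equality is possible only
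if $v$ is a multiple of $U'$.
\end{proposition}

\begin{proof}
As $L$ is real and self-adjoint and $U$ is real, we may treat the real and imaginary parts of
$v$ separately. So let $v$ be real. By Lemma \ref{lem-waves}, the function $V$ takes opposite
nonzero values at the two zeros of $U$. Choose the antiderivative $\phi$ of $v$ that also
takes opposite values at these two points. It is periodic because $v$ has zero mean. For a
suitable $\beta \in \R$, the function $\phi - \beta V$ then vanishes at both zeros of $U$.
These zeros are simple, so
$$
\phi = U\eta + \beta V
$$
with a smooth periodic function $\eta$. Differentiation gives \eqref{idea}. Since
$\int U (U\eta)' = -\int UU'\eta = \frac12 \int U^2 \eta'$, the constraint
$\langle v,U \rangle = 0$ becomes
\begin{equation}
\label{constraint}
\int U^2 \eta' = 2\beta \int U^2.
\end{equation}
We expand $B(\phi,\phi)$ by Lemma \ref{lem-B}, write $U^p = 1-a$, use \eqref{constraint},
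and complete the square:
\begin{align}
B(\phi,\phi)
&= \int U^2 \left[ a (\eta')^2 + 2\kappa\beta (1-a) \eta' - \rho\beta^2 (1-a) \right] \nonumber \\
&= \int U^2 \left[ a (\eta')^2 - 2\kappa\beta a \eta' + 4\kappa\beta^2 - \rho\beta^2 (1-a) \right] \nonumber \\
&= \int a U^2 \left( \eta' - \kappa\beta \right)^2
+ \beta^2 \int U^2 \left[ (4\kappa - \rho) + (\rho - \kappa^2) a \right].
\label{squares}
\end{align}
The last bracket is positive, because $a>0$ and $\kappa^2 < \kappa < \rho < 2\kappa$.
By \eqref{L-and-B}, we conclude that $\langle Lv,v \rangle \geq B(\phi,\phi) \geq 0$.
If $\langle Lv,v \rangle = 0$, then \eqref{squares} forces $\beta=0$ and then $\eta'=0$.
In that case $v = \eta U'$ with a constant $\eta$.
\end{proof}

\begin{remark}
The proof uses only equation \eqref{ode}, the positivity of $a$, and the two simple zeros of
$U$. It does not depend on Proposition \ref{prop-period}, on the parity of $p$, or on the
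existence of neighbouring waves.
\end{remark}

\section{Negative index and spectral stability}
\label{sec-stability}

The function $V = \left( U - U^{p+1}/(p+1) \right)'$ has zero mean, and $V'=-U$. Hence
$\partial_z^{-1} U = -V$. Together with \eqref{L-and-B}, Lemma \ref{lem-B} and \eqref{signs},
this gives
\begin{equation}
\label{two-directions}
LU' = P_0(-V + aU') = 0, \qquad
\langle LU,U \rangle = B(V,V) = -\rho \int U^{p+2} < 0.
\end{equation}
We can now prove the two remaining parts of the theorem.

\begin{proof}[Proof of Theorem \ref{theorem-main}(b)]
We use Weyl's theorem \cite[Section XIII.4]{RS} in the following form. If $A$ is a bounded
self-adjoint operator with $A \geq a_0$, and $K$ is compact and self-adjoint, then the
spectrum of $A+K$ below $a_0$ consists of isolated eigenvalues of finite multiplicity.
This applies to $L$ on $\dot L^2_{\rm per}$, with $A = P_0 a P_0$, $K = \partial_z^{-2}$ and
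$a_0 = \min a > 0$. Thus the positive spectrum of $L$ is bounded away from zero, and the
spectral subspace $N$ of $L$ for $(-\infty,0]$ is spanned by finitely many eigenfunctions.

If $Lv = \mu v$ with $\mu \leq 0$, then $(a-\mu) v = {\rm const} - \partial_z^{-2} v$.
Since $a-\mu$ is smooth and positive, $v \in H^k_{\rm per}$ implies $v \in H^{k+2}_{\rm per}$.
Therefore every $v \in N$ is smooth, and it satisfies $\langle Lv,v \rangle \leq 0$.
Proposition \ref{prop-positive} now shows that
$$
N \cap \{U\}^\perp \subset {\rm span}\{U'\},
$$
whence $\dim N \leq 2$. By \eqref{two-directions}, the space $N$ contains the null vector $U'$
and an eigenfunction with a negative eigenvalue. These two functions must span $N$, which
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}(c)]
Suppose that $\lambda v = \partial_z L v$ with $v \in \dot H^1_{\rm per}$ and
${\rm Re}\,\lambda \neq 0$. Then $(av)' = \lambda v - \partial_z^{-1} v$, so
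$v \in H^k_{\rm per}$ implies $v \in H^{k+1}_{\rm per}$, and $v$ is smooth. Pairing the
eigenvalue equation with $U$ and with $Lv$ gives
$$
\lambda \langle v,U \rangle = -\langle v,LU' \rangle = 0, \qquad
\lambda \langle v,Lv \rangle = \langle \partial_z Lv, Lv \rangle \in i\R.
$$
As $\langle v,Lv \rangle$ is real and ${\rm Re}\,\lambda \neq 0$, both $\langle v,U \rangle$
and $\langle Lv,v \rangle$ vanish. By Proposition \ref{prop-positive}, $v$ is a multiple of
$U'$. Then $\lambda v = \partial_z Lv = 0$, so $v=0$ and $\lambda$ is not an eigenvalue.
\end{proof}

Part (a) and the last assertion of Theorem \ref{theorem-main} are contained in Lemma
\ref{lem-waves} and Proposition \ref{prop-period}, so the theorem is proved.

\end{document}
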